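\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\ucross}{\mathrm{ucross}}
\newcommand{\lcross}{\mathrm{lcross}}
\newcommand{\unest}{\mathrm{unest}}
\newcommand{\lnest}{\mathrm{lnest}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\qne}{\mathrm{qne}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{A short proof of the master continued fractions \\
       for permutations, set partitions, and perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

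\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the first master J-fraction of Sokal and Zeng,
which enumerates permutations with five infinite families of indeterminates.
We extend the weight from permutations to words and erase the last letter.
This gives a three-term recurrence, from which the continued fraction follows
at once. One further paragraph yields Deb's version with the counting of
cycles. The same method covers the other master J-fractions for permutations
and set partitions, and the master S-fraction for perfect matchings.
\end{abstract}

\noindent
{\bf Key Words:} Permutation, set partition, perfect matching, crossing,
nesting, continued fraction, J-fraction, three-term recurrence.

\medskip\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A19 (Primary); 05A05, 05A15, 05A18, 30B70 (Secondary).

\tableofcontents

\section{Introduction}

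Many sequences $(P_n)_{n\ge0}$ of enumerative polynomials have no closed form,
and yet their generating function is a Jacobi-type continued fraction
(J-fraction)
\begin{equation}\label{eq.J}
  \sum_{n=0}^\infty P_n\,t^n \;=\;
  \cfrac{1}{1-\gamma_0t-\cfrac{\beta_1t^2}{1-\gamma_1t-
  \cfrac{\beta_2t^2}{1-\cdots}}}
\end{equation}
with very simple coefficients. (All series in this paper are formal.)
The prototype is $P_n=n!$, where $\gamma_k=2k+1$ and $\beta_k=k^2$.
Sokal and Zeng \cite{SZ} showed that each unit in $2k+1$, and each unit in
either factor of $k\cdot k$, can be given its own indeterminate; the resulting
polynomials count permutations by the crossings and nestings at each index.
This is their {\em first master J-fraction for permutations}\/, from which
they derive most of their other results on permutations.

The proofs known to us \cite{SZ,Deb} combine Flajolet's \cite{Flajolet}
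theory of weighted Motzkin paths with the Foata--Zeilberger \cite{FZ}
bijection. In \cite[Section~6.1]{SZ} one attaches a path to the permutation
and identifies its heights by induction. One then attaches labels, and relates
them to the crossings by three computations. Finally one inverts the map,
using two inversion tables that are read in opposite directions.
Deb \cite{Deb} recasts the inverse map as the construction of a digraph,
with separate passes for fixed points, anti-excedances and excedances.
Both arguments have to cope with the fact that the weight of an excedance $i$
involves the value $\sigma(i)$, which has not yet been reached when the diagram
of $\sigma$ is read from the left as far as $i$.

Our starting point is that this weight needs only the {\em rank}\/ of
$\sigma(i)$ among the values not yet reached. We therefore work with prefixes
$\sigma(1)\cdots\sigma(n)$ in which the letters larger than $n$ are remembered
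only up to their relative order. Each such word arises from exactly one
shorter word, and the ways to extend a word fit in a table with five entries.
That table is the proof. There are no paths or labels to define, no global map
to invert, and no appeal to Flajolet's theorem. The argument occupies
Sections~\ref{sec.prelim} and~\ref{subsec.first}, and it uses no outside result.

Sections~\ref{sec.perm} and~\ref{sec.part} state the theorems, all of which
are due to Sokal and Zeng or to Deb. Section~\ref{sec.prelim} recalls how a
three-term recurrence produces a J-fraction. The proofs for permutations are in
Section~\ref{sec.perm.proofs}, and those for set partitions in
Section~\ref{sec.part.proofs}.

\section{Permutations: Statement of results}\label{sec.perm}

\subsection{First master J-fraction}

Write $[n]=\{1,\dots,n\}$ and let $\sigma\in\Sym_n$. An index $i$ that is not a
fixed point (fix) is a
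\begin{itemize}
\item {\em cycle valley}\/ (cval) if $\sigma(i)>i$ and $\sigma^{-1}(i)>i$;
\item {\em cycle double rise}\/ (cdrise) if $\sigma(i)>i$ and $\sigma^{-1}(i)<i$;
\item {\em cycle double fall}\/ (cdfall) if $\sigma(i)<i$ and $\sigma^{-1}(i)>i$;
\item {\em cycle peak}\/ (cpeak) if $\sigma(i)<i$ and $\sigma^{-1}(i)<i$.
\end{itemize}
When $\sigma(i)>i$, the numbers of upper crossings and nestings at $i$ are
\[
  \ucross(i)=\#\{j<i\colon i<\sigma(j)<\sigma(i)\},\qquad
  \unest(i)=\#\{j<i\colon \sigma(j)>\sigma(i)\}.
\]
When $\sigma(i)<i$, the numbers of lower crossings and nestings at $i$ are
\[
  \lcross(i)=\#\{j>i\colon \sigma(i)<\sigma(j)<i\},\qquad
  \lnest(i)=\#\{j>i\colon \sigma(j)<\sigma(i)\}.
\]
The level of a fixed point is $\lev(i)=\#\{j<i\colon\sigma(j)>i\}$.
Given indeterminates $\sfa_{\ell,\ell'}$, $\sfb_{\ell,\ell'}$,
$\sfc_{\ell,\ell'}$, $\sfd_{\ell,\ell'}$, $\sfe_\ell$ ($\ell,\ell'\ge0$), put
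\begin{equation}\label{eq.wt}
\begin{split}
  \wt(\sigma)\;=\;
  &\prod_{i\in\mathrm{cval}}\sfa_{\ucross(i),\unest(i)}
   \prod_{i\in\mathrm{cpeak}}\sfb_{\lcross(i),\lnest(i)}\;\times\\
  &\prod_{i\in\mathrm{cdfall}}\sfc_{\lcross(i),\lnest(i)}
   \prod_{i\in\mathrm{cdrise}}\sfd_{\ucross(i),\unest(i)}
   \prod_{i\in\mathrm{fix}}\sfe_{\lev(i)} .
\end{split}
\end{equation}
For any doubly indexed family we write
$\sfa^\star_m=\sum_{\ell+\ell'=m}\sfa_{\ell,\ell'}$; in particular
$\sfa^\star_{-1}=0$. The main theorem is \cite[Theorem~2.9]{SZ}:

\begin{theorem}[First master J-fraction for permutations]\label{thm.first}
The polynomials $Q_n=\sum_{\sigma\in\Sym_n}\wt(\sigma)$ have the J-fraction
\eqref{eq.J} with
\begin{equation}\label{eq.first}
  \gamma_k=\sfc^\star_{k-1}+\sfd^\star_{k-1}+\sfe_k,\qquad
  \beta_k=\sfa^\star_{k-1}\,\sfb^\star_{k-1}.
\end{equation}
\end{theorem}

\noindent The proof is in Section~\ref{subsec.first}.

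\step{Some historical remarks.}
1. Large special cases of Theorem~\ref{thm.first} are due to
Randrianarivony \cite{Ran}, Corteel \cite{Corteel}, and Blitvi\'c and
Steingr\'{\i}msson \cite{BS}.

2. The closest precedents for our proof are Biane's \cite{Biane} construction
of a permutation from left to right, and the generating trees for open arc
diagrams of Burrill, Elizalde, Mishna and Yen \cite{BEMY}. These do not record
the order in which the pending arcs will end, so they cannot separate
$\ucross(i)$ from $\unest(i)$ at step $i$. Recording a new arc by its rank in
that order is an idea familiar from the juggling cards of Ehrenborg and
Readdy \cite{ER}. For special weights, Ding and Zeng \cite{DZ} have interpreted
triangular arrays of the kind in Lemma~\ref{lem.rec} by partial permutations.

3. If one lists the choices by which a permutation grows from the empty word in
Section~\ref{subsec.first}, one recovers its Foata--Zeilberger labeled path.
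So we claim no new encoding. The gain is that a single step has to be examined,
and that this step can be undone by inspection.

\subsection{J-fractions with the counting of cycles}

Let $\cyc(\sigma)$ be the number of cycles of $\sigma$. It can be included
if we give up one distinction between crossings and nestings.

\begin{theorem}[Deb's master J-fraction {\cite[Section~3]{Deb}}]\label{thm.deb}
In each of the following two cases, the polynomials
$\sum_{\sigma\in\Sym_n}\lambda^{\cyc(\sigma)}\wt(\sigma)$ have the J-fraction
\eqref{eq.J} with $\gamma_k=\sfc^\star_{k-1}+\sfd^\star_{k-1}+\lambda\sfe_k$.
\begin{itemize}
\item[(a)] If $\sfb_{\ell,\ell'}=\sfb_{\ell+\ell'}$ depends only on
  $\ell+\ell'$, then $\beta_k=(\lambda+k-1)\,\sfa^\star_{k-1}\,\sfb_{k-1}$.
\item[(b)] If $\sfa_{\ell,\ell'}=\sfa_{\ell+\ell'}$ depends only on
  $\ell+\ell'$, then $\beta_k=(\lambda+k-1)\,\sfa_{k-1}\,\sfb^\star_{k-1}$.
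\end{itemize}
\end{theorem}

Conjecture~2.3 of \cite{SZ}, which Deb settled, is the case of (b) in which
$\sfa$ is constant and $\sfb,\sfc,\sfd$ depend only on whether $\ell'=0$.
The earlier result \cite[Theorem~2.14]{SZ} weights the cycle double rises
differently:

\begin{theorem}[Second master J-fraction for permutations]\label{thm.second}
In \eqref{eq.wt}, replace the factor of a cycle valley $i$ by $\sfa_m$ and that
of a cycle double rise $i$ by $\sfd_{m,\,\unest(\sigma^{-1}(i))}$, where
$m=\ucross(i)+\unest(i)$, and multiply by $\lambda^{\cyc(\sigma)}$. The sums of
these weights over $\Sym_n$ have the J-fraction \eqref{eq.J} with
\[
  \gamma_k=\sfc^\star_{k-1}+\sum_{r=0}^{k-1}\sfd_{k-1,r}+\lambda\sfe_k,\qquad
  \beta_k=(\lambda+k-1)\,\sfa_{k-1}\,\sfb^\star_{k-1}.
\]
\end{theorem}

\noindent These two theorems are proved in Sections~\ref{subsec.deb}
and~\ref{subsec.second}.

\section{Set partitions and perfect matchings: Statement of results}
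\label{sec.part}

Let $\pi$ be a partition of $[n]$, and let $i$ lie in the block $B$. We call
$i$ a {\em singleton}\/ if $B=\{i\}$. Otherwise $i$ is an {\em opener}\/ if
$i=\min B$, a {\em closer}\/ if $i=\max B$, and an {\em insider}\/ in the
remaining case. A block $B'\ne B$ {\em spans}\/ $i$ if $\min B'<i<\max B'$,
and $\qne(i)$ is the number of such blocks. If $i<\max B$, they can be compared
with $B$ in two ways:
\begin{itemize}
\item $\mathrm{cr}(i)$ [resp.\ $\mathrm{ne}(i)$] counts the spanning blocks
  whose first element after $i$ is smaller [resp.\ larger] than that of $B$;
\item $\mathrm{ov}(i)$ [resp.\ $\mathrm{cov}(i)$] counts the spanning blocks
  whose maximum is smaller [resp.\ larger] than that of $B$.
\end{itemize}
The following statement combines \cite[Theorems~3.9, 3.12 and 3.13]{SZ}.

\begin{theorem}[Master J-fractions for set partitions]\label{thm.part}
Let each of $p$ and $p'$ be either of the pairs $(\mathrm{cr},\mathrm{ne})$ and
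$(\mathrm{ov},\mathrm{cov})$. In all four cases, the sums
\[
  \sum_{\pi}\;
  \prod_{i\in\mathrm{openers}}\sfa_{p(i)}
  \prod_{i\in\mathrm{closers}}\sfb_{\qne(i)}
  \prod_{i\in\mathrm{insiders}}\sfd_{p'(i)}
  \prod_{i\in\mathrm{singletons}}\sfe_{\qne(i)}
\]
over the partitions of $[n]$ have the J-fraction \eqref{eq.J} with
$\gamma_k=\sfd^\star_{k-1}+\sfe_k$ and $\beta_k=\sfa^\star_{k-1}\sfb_{k-1}$.
\end{theorem}

Setting $\sfd=\sfe=0$ leaves only the perfect matchings and makes every
$\gamma_k$ vanish. With $t^2$ renamed $t$, this is the master S-fraction for
perfect matchings \cite[Theorem~4.5]{SZ}.

\section{Preliminaries for the proofs}\label{sec.prelim}

We need one classical fact, which goes back to Stieltjes \cite{Stieltjes}.
The proof is the recurrence method of Euler and Gauss (see \cite{Sokal}).

\begin{lemma}\label{lem.rec}
Let $U_k,L_k,D_{k+1}$ $(k\ge0)$ lie in a commutative ring. Suppose that
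$Z_{0,k}=\delta_{k0}$ and
\begin{equation}\label{eq.rec}
  Z_{n,k}=U_{k-1}Z_{n-1,k-1}+L_kZ_{n-1,k}+D_{k+1}Z_{n-1,k+1}
  \qquad(n\ge1,\ k\ge0),
\end{equation}
where the first term is absent for $k=0$. Then $(Z_{n,0})_{n\ge0}$ has the
J-fraction \eqref{eq.J} with $\gamma_k=L_k$ and $\beta_k=U_{k-1}D_k$.
\end{lemma}

\begin{proof}
The tails $F_0,F_1,\dots$ of this J-fraction satisfy
$F_k=1+tL_kF_k+t^2U_kD_{k+1}F_kF_{k+1}$. Put $g_0=F_0$ and
$g_k=tU_{k-1}g_{k-1}F_k$ for $k\ge1$. Multiplying the $k$th identity by
$tU_{k-1}g_{k-1}$ (or by $1$, if $k=0$) gives
\[
  g_k=\delta_{k0}+t\,(U_{k-1}g_{k-1}+L_kg_k+D_{k+1}g_{k+1}).
\]
So the coefficients $[t^n]g_k$ obey the same recurrence and initial condition
as the $Z_{n,k}$. Hence $Z_{n,0}=[t^n]F_0$.
\end{proof}

\section{Permutations: Proofs}\label{sec.perm.proofs}

\subsection{First master J-fraction: Proof of Theorem~\ref{thm.first}}
\label{subsec.first}

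\step{Step 1: Extension of the weight to words.}
Let $w=w_1\cdots w_n$ be a word of distinct positive integers. At position $i$,
call a positive integer {\em used}\/ if it is one of $w_1,\dots,w_{i-1}$, and
{\em free}\/ otherwise. Define a factor $\phi_i(w)$ as follows.
\begin{itemize}
\item If $w_i>i$, let $\ell$ and $\ell'$ count the used integers in the open
  intervals $(i,w_i)$ and $(w_i,\infty)$. The factor is $\sfa_{\ell,\ell'}$ if
  $i$ is free, and $\sfd_{\ell,\ell'}$ if $i$ is used.
\item If $w_i<i$, let $\ell$ and $\ell'$ count the free integers in $(w_i,i)$
  and $(0,w_i)$. The factor is $\sfc_{\ell,\ell'}$ if $i$ is free, and
  $\sfb_{\ell,\ell'}$ if $i$ is used.
\item If $w_i=i$, the factor is $\sfe_\ell$, where $\ell$ counts the used
  integers in $(i,\infty)$.
\end{itemize}
Put $\wt(w)=\phi_1(w)\cdots\phi_n(w)$. For a permutation this agrees with
\eqref{eq.wt}, because the used integers are the $\sigma(j)$ with $j<i$, and
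the free integers in $[n]$ are the $\sigma(j)$ with $j\ge i$.

\step{Step 2: Erasing the last letter.}
Let $\W_{n,k}$ be the set of words of length $n$ whose letters greater than $n$
are exactly $n+1,\dots,n+k$, and let $Z_{n,k}$ be its total weight.
Then $Z_{0,k}=\delta_{k0}$; and $\W_{n,0}=\Sym_n$, so $Z_{n,0}=Q_n$.

For $w\in\bigcup_k\W_{n,k}$ with $n\ge1$, erase $w_n$ and renumber the remaining
letters $\ge n$ as $n,n+1,\dots$, keeping their relative order. The result
$w'\in\bigcup_k\W_{n-1,k}$ is the {\em parent}\/ of $w$. By its definition,
$\phi_i$ depends only on the first $i$ letters, and on those exceeding $i$ only
through their relative order. Therefore
\begin{equation}\label{eq.parent}
  \wt(w)=\wt(w')\,\phi_n(w).
\end{equation}

\step{Step 3: The children of a word.}
Fix $w'\in\W_{n-1,k}$. It has $k$ letters $\ge n$, so it omits exactly $k$
integers below $n$. A child $w$ keeps the letters $<n$ of $w'$ and the relative
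order of the other $k$. It is thus specified by two choices (``used'' and
``free'' now refer to position $n$):
\begin{itemize}
\item[(i)] {\em Whether $n$ is used.}\/ If it is, which requires $k\ge1$, then
  it is the smallest of those $k$ letters. The number $m$ of used integers
  above $n$ is $k-1$ in this case, and $k$ otherwise.
\item[(ii)] {\em The letter $w_n$.}\/ This can be any free integer $\le n$, or
  any of $n+1,\dots,n+m+1$. The used integers above $n$ are then forced: they
  are the $m$ smallest integers above $n$ other than $w_n$.
\end{itemize}
Every such pair of choices gives one child. It lies in $\W_{n,m}$ if $w_n\le n$,
and in $\W_{n,m+1}$ if $w_n>n$.

As $w_n$ runs through the $k$ free integers below $n$, the index $(\ell,\ell')$
of $\phi_n(w)$ runs once through the pairs with sum $k-1$. As $w_n$ runs through
$n+1,\dots,n+m+1$, it runs once through the pairs with sum $m$. The sum of
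$\phi_n(w)$ over the children of each kind, and the set containing them, are
therefore
\begin{equation}\label{eq.table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
   & w_n<n & w_n=n & w_n>n\\ \hline
 n\text{ used}
   & \sfb^\star_{k-1}\ \text{ in }\W_{n,k-1}
   & \text{none}
   & \sfd^\star_{k-1}\ \text{ in }\W_{n,k}\\
 n\text{ free}
   & \sfc^\star_{k-1}\ \text{ in }\W_{n,k}
   & \sfe_k\ \text{ in }\W_{n,k}
   & \sfa^\star_k\ \text{ in }\W_{n,k+1}
\end{array}
\end{equation}
These sums depend on $w'$ only through $k$. Summing \eqref{eq.parent} over each
$\W_{n,k}$ thus gives the recurrence \eqref{eq.rec} with
\[
  U_k=\sfa^\star_k,\qquad
  L_k=\sfc^\star_{k-1}+\sfd^\star_{k-1}+\sfe_k,\qquad
  D_k=\sfb^\star_{k-1},
\]
and Lemma~\ref{lem.rec} yields \eqref{eq.first}. \qed

\step{Example.}
The word $514\in\W_{3,2}$ has ten children. Here they are, with their factors
$\phi_4$, arranged as in \eqref{eq.table}:
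\[
\begin{array}{l|c|c|c}
   & w_4<4 & w_4=4 & w_4>4\\ \hline
 4\text{ used}
   & \underset{\sfb_{1,0}}{5142}\quad\underset{\sfb_{0,1}}{5143} &
   & \underset{\sfd_{0,1}}{6145}\quad\underset{\sfd_{1,0}}{5146}\\[4mm]
 4\text{ free}
   & \underset{\sfc_{1,0}}{6152}\quad\underset{\sfc_{0,1}}{6153}
   & \underset{\sfe_2}{6154}
   & \underset{\sfa_{0,2}}{7165}\quad\underset{\sfa_{1,1}}{7156}\quad
     \underset{\sfa_{2,0}}{6157}
\end{array}
\]

\subsection{Counting cycles: Proof of Theorem~\ref{thm.deb}}\label{subsec.deb}

Regard a word as the digraph with arcs $i\to w_i$, and give each of its cycles
an extra weight $\lambda$. All in-degrees and out-degrees are at most $1$.
Passing to the parent deletes the arc $n\to w_n$ and renames only vertices that
then have no outgoing arc. So \eqref{eq.parent} acquires a factor $\lambda$
exactly when $n\to w_n$ completes a cycle, that is, when $w_n$ is the start of
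the maximal path ending at $n$ in the digraph without this arc. This start is
determined by $w'$ and choice~(i): it is $n$ itself if $n$ is free, and one of
the $k$ free integers below $n$ if $n$ is used. In \eqref{eq.table}, therefore,
$\sfe_k$ and exactly one of the $k$ terms of $\sfb^\star_{k-1}$ are multiplied
by $\lambda$. In case (a) these $k$ terms all equal $\sfb_{k-1}$, so
$D_k=(\lambda+k-1)\,\sfb_{k-1}$, and Lemma~\ref{lem.rec} applies.

Part (b) follows by conjugating $\sigma$ with $i\mapsto n+1-i$. This preserves
cycles and levels, and exchanges the roles of $\sfa$ and $\sfb$ and those of
$\sfc$ and $\sfd$. \qed

\subsection{Second master J-fraction: Proof of Theorem~\ref{thm.second}}
\label{subsec.second}

Here the order of the large letters may be forgotten, and the argument becomes
Biane's construction \cite{Biane} written as a recurrence. Replace $\W_{n,k}$
by the set of words of length $n$ in which $k$ letters are $\infty$ and the
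others are distinct elements of $[n]$. For $w_i<i$, define $\phi_i$ as before.
Otherwise let $m=\#\{j<i\colon w_j>i\}$, and let $\phi_i$ be
\begin{itemize}
\item $\sfe_m$, if $w_i=i$;
\item $\sfa_m$, if $w_i>i$ and $i$ is free;
\item $\sfd_{m,r}$, if $w_i>i$ and $i=w_h$ with $h<i$, where
  $r=\#\{j<h\colon w_j>i\}$.
\end{itemize}
With a further $\lambda$ for each cycle, this is the weight of
Theorem~\ref{thm.second} when $k=0$. The parent is obtained by erasing $w_n$
and changing the letter $n$, if it remains, to $\infty$. This does not affect
$\phi_1,\dots,\phi_{n-1}$, nor any cycle that avoids $n$.

A word with $k$ letters $\infty$ and length $n-1$ omits $k$ integers below $n$.
To form a child, we change at most one $\infty$ to $n$, and then append either
$\infty$ or a free integer $\le n$.
\begin{itemize}
\item If nothing is changed, appending $\infty$ gives $U_k=\sfa_k$, and the
  other choices contribute $\sfc^\star_{k-1}+\lambda\sfe_k$ to $L_k$.
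\item Changing the $(r+1)$st $\infty$ from the left and appending $\infty$
  contributes $\sfd_{k-1,r}$ to $L_k$, for $0\le r\le k-1$.
\item Suppose that we change an $\infty$ and append a free $v<n$. The factor
  $\phi_n$ depends only on $v$. In the parent, the path from $v$ ends at one of
  the $k$ letters $\infty$, and a cycle is completed exactly when that letter
  is the one changed. Hence $D_k=(\lambda+k-1)\,\sfb^\star_{k-1}$.
\end{itemize}
Lemma~\ref{lem.rec} finishes the proof. \qed

\section{Set partitions: Proofs}\label{sec.part.proofs}

\subsection{Master J-fractions: Proof of Theorem~\ref{thm.part}}

The four cases can be treated together, by writing the constructions of
Flajolet \cite{Flajolet} and Kasraoui and Zeng \cite{KZ} as a recurrence.
First reverse the order of $[n]$. Then closers carry $\sfa$ and openers carry
$\sfb$, and blocks are compared at $i$ either by their last elements before $i$
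or by their minima.

Let $Z_{n,k}$ be the total weight of the partitions of $[n]$ in which $k$ blocks
are marked as {\em unfinished}\/; the factors of $1,\dots,n$ are computed as if
each unfinished block had a further element beyond $n$. To obtain the parent,
delete $n$ and mark the rest of its block, if nonempty, as unfinished. The
factors of $1,\dots,n-1$ do not change.

Suppose that the parent has $k$ unfinished blocks. If $n$ forms a new block,
its factor is $\sfb_k$ or $\sfe_k$, according as this block is unfinished or
not. Otherwise $n$ joins one of the $k$ unfinished blocks, and is spanned by
the other $k-1$. Either rule of comparison orders these $k$ blocks totally, so
as the chosen block varies, the index of the factor runs once through the pairs
with sum $k-1$. This gives $\sfd^\star_{k-1}$ if the block stays unfinished,
and $\sfa^\star_{k-1}$ if not. So Lemma~\ref{lem.rec} applies with
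$U_k=\sfb_k$, $L_k=\sfd^\star_{k-1}+\sfe_k$ and $D_k=\sfa^\star_{k-1}$. \qed

\subsection{A remark on set partitions as permutations}

Sokal and Zeng \cite[Section~3.7]{SZ} raise the possibility of deducing the
case $p=p'=(\mathrm{cr},\mathrm{ne})$ from their results on permutations,
through a suitable embedding of set partitions. This can be done. In
Theorem~\ref{thm.first}, put
\[
  \sfc_{\ell,\ell'}=0,\qquad \sfb_{\ell,\ell'}=\sfb_\ell\,\delta_{\ell'0},
\]
which turns \eqref{eq.first} into the coefficients of Theorem~\ref{thm.part}.
The surviving permutations are those that have no cycle double fall and map the
cycle peaks increasingly onto the cycle valleys. Such a permutation is
determined by its arcs $i\to\sigma(i)$ with $\sigma(i)>i$, and these arcs join
the consecutive elements of the blocks of a partition $\pi$. Every $\pi$ occurs,
because its $r$th smallest opener precedes its $r$th smallest closer. Cycle
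valleys, peaks, double rises and fixed points become openers, closers, insiders
and singletons, while $\ucross$, $\unest$ and $\lev$ become $\mathrm{cr}$,
$\mathrm{ne}$ and $\qne$. Finally, at a cycle peak $i$ we have $\lnest(i)=0$, so
\[
  \lcross(i)=\#\{j>i\colon\sigma(j)<i\}=\#\{j<i\colon\sigma(j)>i\}=\qne(i).
\]
Thus the first master J-fraction for set partitions, and with it the master
S-fraction for perfect matchings, is a special case of Theorem~\ref{thm.first}.

\end{document}
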